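\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\one{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Exact rate and monotonicity of R\'enyi entropy]
{Exact rate and eventual monotonicity of R\'enyi entropy\\ in the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the increments of R\'enyi entropies of index $1<r\le\infty$ along normalized sums of i.i.d.\ random vectors, with no moment assumption beyond the second. When the fourth moment is infinite, the entropies are eventually increasing, and we find their exact rate of convergence. For every non-Gaussian law on the line for which the entropies converge, they are eventually strictly monotone, except possibly for one value of $r$.
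\end{abstract}

\maketitle

\section{{\bf Introduction}}

The R\'enyi entropy of index $1<r\le\infty$ of a random vector $X$ in $\R^d$ with density $p$ is
$$
h_r(X)=h_r(p)=-\frac1a\,\log\|p\|_r,\qquad a=1-\frac1r\in(0,1].
$$
The letter $a$ keeps this meaning throughout. The limit $r\to1$ corresponds to Shannon's entropy $h_1$. All our statements can be rewritten for the entropy power $N_r=e^{2h_r/d}$.

Let $X,X_1,X_2,\dots$ be i.i.d.\ with mean zero, identity covariance matrix and characteristic function $f$. Let $Z$ be standard normal in $\R^d$, with density $\vp$, and put
$$
Z_n=\frac{X_1+\dots+X_n}{\sqrt n},\qquad \beta_s=\E\,|X|^s .
$$
The Shannon entropies $h_1(Z_n)$ are non-decreasing, by a theorem of Artstein, Ball, Barthe and Naor \cite{ABBN}. Once finite, they tend to $h_1(Z)$, by a theorem of Barron \cite{B}. Neither result requires moments of order higher than two.

The indices $r>1$ were studied for $d=1$ by Bobkov and Marsiglietti \cite{BM}. They proved that $h_r(Z_n)\to h_r(Z)$ exactly when
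\begin{equation}\label{smooth}
\int_{\R^d}|f(t)|^\nu\,dt<\infty\quad\text{for some }\nu\ge1 .
\end{equation}
Li, Marsiglietti and Melbourne \cite{LMM} extended this criterion to all dimensions. We assume \eqref{smooth} from now on. For finite $r$ and $\beta_s<\infty$, the paper \cite{BM} also gives an expansion
\begin{equation}\label{old}
h_r(Z_n)=h_r(Z)+\sum_{1\le j\le (s-2)/2}b_j\,n^{-j}+o\big(n^{-\frac{s-2}2}\big).
\end{equation}
It further shows, for $1<r\le\infty$, that $h_r(Z_n)$ is eventually monotone, provided that $\beta_6<\infty$ and $b_1\ne0$. More is known for special laws. The sequence is non-decreasing for Gaussian scale mixtures (Eskenazis, Nayar and Tkocz \cite{ENT}). For the uniform law and $r=\infty$, it decreases from $n=3$ on (Bartha, Fodor and Gonz\'alez Merino \cite{BFG}).

Does eventual monotonicity really depend on higher moments? And what is the true size of the remainder in \eqref{old}? We begin with the case where \eqref{old} has no correction term at all.

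\begin{theorem}\label{T1}
Let $1<r\le\infty$. If $\beta_4=\infty$, then $h_r(Z_n)$ is strictly increasing for all large $n$. Moreover, with $u_n=a|X|^2/(2n)$,
\begin{align*}
h_r(Z)-h_r(Z_n)&\sim\frac na\,\E\big(e^{-u_n}-1+u_n\big),\\
h_r(Z_{n+1})-h_r(Z_n)&\sim\frac1a\,\E\big(1-(1+u_n)\,e^{-u_n}\big).
\end{align*}
\end{theorem}

Here $\sim$ means that the ratio tends to one. No symmetry and no regularity of the tails is assumed. For instance, if $\P\{|X|>x\}\sim Cx^{-s}$ with $2<s<4$, the first relation becomes
$$
h_r(Z)-h_r(Z_n)\sim\frac{C\,\Gamma(2-s/2)}{s-2}\,\Big(\frac a{2n}\Big)^{\frac{s-2}2}.
$$

Theorem \ref{T1} is the first case of a general expansion. For $u\ge0$ and integers $m\ge1$, put
$$
g_m(u)=(-1)^{m+1}\Big(e^{-u}-\sum_{j=0}^m\frac{(-u)^j}{j!}\Big),\qquad w_m(u)=u\,g_m'(u)-g_m(u).
$$
Both functions are positive for $u>0$. Define the tail functionals
$$
T_m(n)=\frac na\,\E\,g_m(u_n),\qquad D_m(n)=\frac1a\,\E\,w_m(u_n).
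$$

\begin{theorem}\label{T2}
Let $1<r\le\infty$, and let $\beta_{2m}<\infty$ for an integer $m\ge1$. Then
\begin{equation}\label{main1}
h_r(Z_n)=h_r(Z)+\sum_{j=1}^{m-1}\frac{b_j}{n^j}+(-1)^m(1+o(1))\,T_m(n)+O(n^{-m}),
\end{equation}
and
\begin{equation}\label{main2}
\begin{split}
h_r(Z_{n+1})-h_r(Z_n)={}&\sum_{j=1}^{m-1}b_j\Big(\frac1{(n+1)^j}-\frac1{n^j}\Big)\\
&+(-1)^{m+1}(1+o(1))\,D_m(n)+O(n^{-m-1}).
\end{split}
\end{equation}
The coefficient $b_j$ depends only on $r$ and on the moments of $X$ of order at most $2j+2$. One has $T_m(n)=o(n^{-m+1})$ and $D_m(n)=o(n^{-m})$. If $\beta_{2m+2}=\infty$, both $O$-terms may be omitted.
\end{theorem}

If $\beta_s<\infty$ and $2m\le s<2m+2$, then $T_m(n)=o(n^{-(s-2)/2})$ by dominated convergence. So \eqref{main1} contains \eqref{old}, extends it to $\R^d$, and gives the sign and the exact size of the remainder when the moments run out. The first coefficient is
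\begin{equation}\label{b1}
b_1=\frac{2a-1}{12}\,\E\,\ip{X_1}{X_2}^3-\frac a8\,\big(\beta_4-d(d+2)\big),
\end{equation}
in agreement with \cite{BM} for $d=1$.

The relation \eqref{main2} is more precise, by a factor of $n$, than what one gets by subtracting two copies of \eqref{main1}. This gain removes the moment hypothesis from the monotonicity problem.

\begin{theorem}\label{T3}
Suppose that $X$ is not Gaussian.

{\rm (a)} If $\beta_4<\infty$ and $b_1\ne0$, then $h_r(Z_{n+1})-h_r(Z_n)\sim-b_1n^{-2}$.

{\rm (b)} If $\beta_s=\infty$ for some $s$, or if $d=1$ and $X$ is symmetric, then $h_r(Z_n)$ is eventually strictly monotone for every $r\in(1,\infty]$.

{\rm (c)} In all cases, $h_r(Z_n)$ is eventually strictly monotone for every $r\in(1,\infty]$, with at most one exception if $d=1$, and at most two exceptions if $d\ge2$.
\end{theorem}

At an exceptional index, all moments would be finite and all $b_j$ would vanish. We do not know whether this can happen for a non-Gaussian law.

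Theorem \ref{T1} also leads to necessary and sufficient conditions for a given rate. They are analogous to the theorems of Ibragimov \cite{I} and Heyde \cite{He} on the Kolmogorov distance.

\begin{corollary}\label{C4}
Let $1<r\le\infty$, $2<s<4$, and $\Delta_n=|h_r(Z_n)-h_r(Z)|$.

{\rm (a)} $\Delta_n=O(1/n)$ if and only if $\beta_4<\infty$.

{\rm (b)} $\Delta_n=O(n^{-(s-2)/2})$ if and only if $\P\{|X|>x\}=O(x^{-s})$.

{\rm (c)} $\sum_{n\ge n_0} n^{s/2-2}\Delta_n<\infty$ for some $n_0$ if and only if $\beta_s<\infty$.

{\rm (d)} For any positive sequence $\ep_n\to0$, there is a random variable $X$ with bounded density and $\beta_s<\infty$ such that $\Delta_n\ge\ep_n\,n^{-(s-2)/2}$ infinitely often. This also holds for $s=2$.
\end{corollary}

For $r=1$, Bobkov, Chistyakov and G\"otze \cite{BCG} obtained the rate $o((n\log n)^{-(s-2)/2})$ when $\beta_s<\infty$, $2\le s<4$. Whether a similar logarithmic gain is possible for $r>1$ was left open in \cite[Section 9]{BM}. Part (d) shows that it is not.

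Two ideas in the proof are classical. One is to keep the remainder of the characteristic function as an explicit term. This is Hall's leading term approach \cite{Ha}; see also \cite{LBBB} for densities with regularly varying tails. The other is to normalize by a truncated variance, as in \cite{FKK} and \cite{Ha}. We combine them with an interpolation in the number of summands, and control the resulting entropy together with its derivative. The plan is as follows.

\medskip
2. Truncated moments and local norms

3. Edgeworth expansion with a tail term

4. The $L^r$-norm for finite $r$

5. The maximum of the density

6. Increments of entropy. Proof of Theorems \ref{T1} and \ref{T2}

7. The first non-vanishing coefficient. Monotonicity

8. Conditions for a given rate

9. Failure of monotonicity for $r<1$

\section{{\bf Truncated Moments and Local Norms}}

In Sections 2--6 we fix an integer $m\ge1$ with $\beta_{2m}<\infty$ and take $n$ large. Positive constants $c,C$ may depend on $r$, $m$ and the law of $X$, and may change from line to line. Let $\one_n$ be the indicator of the event $\{|X|\le\sqrt n\}$. Put
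$$
\theta_n=
\begin{cases}
n\,\E\min\big\{|X|^4/n^2,\ 1\big\}, & m=1,\\[1mm]
n\,\E\min\big\{|X|^{2m+2}/n^{m+1},\ |X|^{2m}/n^m\big\}, & m\ge2,
\end{cases}
$$
and
$$
\omega_n=n^{-m+\frac12}\,\E\,|X|^{2m+1}\one_n,\qquad \delta_n=n^{-1/2}+\omega_n+\theta_n .
$$
Dominated convergence gives $\theta_n=o(n^{-m+1})$, and monotone convergence gives $n^m\theta_n\to\beta_{2m+2}\in(0,\infty]$. Also $\omega_n\ge c\,n^{-m+1/2}$.

We call a sequence \emph{negligible} if it is $o(\theta_n)$ in the case $\beta_{2m+2}=\infty$, and if it is $O(n^{-m})$ in the case $\beta_{2m+2}<\infty$. In both cases, any sequence of the form $o(\theta_n)+O(n^{-m})$ is negligible, and any negligible sequence is $O(\theta_n)$. The symbol $\eta_n$ denotes a positive negligible sequence, not always the same one.

\begin{lemma}\label{L1}
The sequences $(\omega_n+\theta_n)\,\delta_n$ and $\delta_n^{2m}$ are negligible. In particular, $\delta_n=O(\theta_n^{1/(2m)})$.
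\end{lemma}

\begin{proof}
It suffices to show that $\omega_n^2+\omega_n/\sqrt n$ is negligible. This sum is at most $n^{-m}(M_n^2+M_n)$, where $M_n=\E\,|X|^{2m+1}\one_n$. If $\beta_{2m+2}<\infty$, then $M_n$ is bounded. Otherwise $n^m\theta_n\to\infty$, and for each $K>0$ the Cauchy--Schwarz inequality gives
$$
M_n\le K^{2m+1}+\big(n^m\theta_n\ \E\,|X|^{2m}\one_{\{|X|>K\}}\big)^{1/2}.
$$
Letting $n\to\infty$ and then $K\to\infty$, we get $M_n^2=o(n^m\theta_n)$.
\end{proof}

For $r<2$ we shall need $L^1$-bounds on densities. We get them from the local norms familiar from proofs of Wiener's lemma. Our convention is $\hat u(t)=\int e^{i\ip tx}u(x)\,dx$. For $L\ge1$, let $\|F\|_{(L)}$ be the infimum of the total variations of complex measures whose Fourier transform equals $F$ on the ball $|t|\le L$. This is a quotient norm of the measure algebra, hence a Banach algebra norm. It dominates $\sup_{|t|\le L}|F(t)|$.

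Fix a smooth even function $0\le\chi\le1$, equal to $1$ for $|t|\le\frac12$ and to $0$ for $|t|\ge1$. Clearly $\|e^{i\ip ty}\|_{(L)}\le1$. Multiplying by $\chi(t/(2L))$ and rescaling, we also see that $\|\ip ty\|_{(L)}\le CL|y|$. Taylor's formula with integral remainder then gives
\begin{equation}\label{taylor}
\Big\|e^{i\ip ty}-\sum_{j=0}^{k-1}\frac{(i\ip ty)^j}{j!}\Big\|_{(L)}\le(CL|y|)^k .
\end{equation}
For functions of $x$ we use the norm $[u]=\|u\|_1+\|u\|_\infty+\|\nabla u\|_\infty+\|\nabla^2u\|_\infty$.

\begin{lemma}\label{L2}
Let $L_*$ be a power of two and $1\le\tau\le2$. Suppose that
$$
\|F\|_{(L)}\le\ep\,L^Ke^{L^2/100},\qquad 1\le L\le L_* .
$$
Then the function $u$ with $\hat u(t)=\chi(t/L_*)\,e^{-\tau|t|^2/2}F(t)$ satisfies $[u]\le C_K\,\ep$. If the hypothesis holds for all $L\ge1$, then omitting the factor $\chi(t/L_*)$ changes $u$ by at most $C_K\,\ep\,e^{-cL_*^2}$ in this norm.
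\end{lemma}

\begin{proof}
Write $\chi(t/L_*)$ as the sum of $\chi_1=\chi$ and of $\chi_L(t)=\chi(t/L)-\chi(2t/L)$, $L=2,4,\dots,L_*$. For $L\ge2$, the function $\chi_L$ is supported in $L/4\le|t|\le L$. Hence the derivatives of $\chi_L(t)e^{-\tau|t|^2/2}$ of order at most $d+1$ have $L^1$-norms at most $CL^Ce^{-L^2/32}$. So the inverse Fourier transform $u_L$ of this function satisfies $[u_L]\le CL^Ce^{-L^2/32}$.

Multiplication by $F$ amounts to convolving $u_L$ with a measure, and multiplies the bound by at most $\|F\|_{(L)}$. Summing over dyadic $L\le L_*$ gives the first claim. Summing over dyadic $L>L_*$ gives the second.
\end{proof}

\section{{\bf Edgeworth Expansion with a Tail Term}}

Let $k!\,\kappa_k(t)$ be the $k$-th cumulant of $\ip tX$, so that $\kappa_k$ is a real homogeneous polynomial of degree $k$. As far as the moments permit, define polynomials $\Pi_j$ and $Q_j$ by
\begin{equation}\label{Pi}
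\exp\Big(\sum_{k\ge3}\ep^{k-2}\kappa_k(z)\Big)=1+\sum_{j\ge1}\ep^j\,\Pi_j(z),\qquad Q_j(x)=\E\,\Pi_j(x+iZ),
\end{equation}
where the first identity is one of formal series. The $Q_j$ are the Edgeworth polynomials: $\vp Q_j$ has Fourier transform $\Pi_j(it)e^{-|t|^2/2}$. Both $\Pi_j$ and $Q_j$ are real, have the parity of $j$, and involve moments of order at most $j+2$.

If $m\ge2$, put $A_n=I$, $Y=X/\sqrt n$, $v_n=0$ and
$$
\rho(t)=n\,\E\Big[e^{i\ip tY}-\sum_{k=0}^{2m}\frac{(i\ip tY)^k}{k!}-\one_n\frac{(i\ip tY)^{2m+1}}{(2m+1)!}\Big].
$$
If $m=1$, put $A_n=(\E\,XX^{T}\one_n)^{-1/2}$, $Y=A_nX/\sqrt n$, $v_n=n\,\E\,Y\one_n$ and
$$
\rho(t)=n\,\E\Big[e^{i\ip tY}-1-\one_n\sum_{k=1}^{3}\frac{(i\ip tY)^k}{k!}\Big].
$$
In both cases $A_n\to I$ and $|v_n|\le C\sqrt n\,\E\,|X|(1-\one_n)\to0$. Applying \eqref{taylor} when $\one_n=1$, and estimating term by term otherwise, we get
\begin{equation}\label{rho}
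\|\rho\|_{(L)}\le C\,\theta_n\,L^{2m+2},\qquad L\ge1 .
\end{equation}

Let $f_n(t)=\E\,e^{i\ip tY}$, and let $c_0>0$ be small. For $1\le L\le c_0\sqrt n$, \eqref{taylor} gives
$$
\|f_n-1\|_{(L)}\le\frac{CL^2}n,\qquad
\big\|n(f_n-1)+\tfrac12|A_nt|^2\big\|_{(L)}\le CL^2\,\E\,|X|^2\min\{c_0|X|,1\},
$$
with $C$ independent of $c_0$. So $\log f_n$ is defined by its power series, and
$$
n\,\|\log f_n-(f_n-1)\|_{(L)}\le CL^4/n\le Cc_0^2L^2 .
$$
Consequently, we can fix $c_0$ so that, for large $n$, the function
$$
W(t)=n\log f_n(t)-i\ip t{v_n}+\tfrac12|t|^2
$$
satisfies
\begin{equation}\label{Wsmall}
\|W\|_{(L)}\le L^2/200\quad\text{and}\quad\|f_n-1\|_{(L)}\le 1/2,\qquad 1\le L\le L_n .
\end{equation}
Here $L_n$ is the largest power of two not exceeding $c_0\sqrt n$.

Write $F=\cO(y_n)$ if $\|F\|_{(L)}\le Cy_nL^C$ for $1\le L\le L_n$. We claim that
\begin{equation}\label{Wexp}
W(t)=V(t)+J(it)+\rho(t)+\cO(\eta_n),\qquad V(t)=\sum_{k=3}^{2m}n^{1-k/2}\,\kappa_k(it),
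\end{equation}
where $J$ is a real homogeneous polynomial of degree $2m+1$ with coefficients $O(\omega_n)$.

Put $J_0(z)=n\,\E\,\ip zY^{2m+1}\one_n/(2m+1)!$. If $m=1$, the choice of $A_n$ and $v_n$ gives
$$
n(f_n-1)=i\ip t{v_n}-\tfrac12|t|^2+J_0(it)+\rho(t),
$$
and \eqref{Wexp} follows with $V=0$, $J=J_0$ and error $\cO(1/n)$.

If $m\ge2$, then $f_n-1=F_0+(J_0(it)+\rho)/n$, where $F_0=\sum_{k=2}^{2m}\E\,(i\ip tY)^k/k!=\cO(1/n)$. Keep $m$ terms of the logarithmic series, and replace $f_n-1$ by $F_0$ in all but the first. This yields
$$
n\log f_n=n\sum_{j=1}^m\frac{(-1)^{j-1}}jF_0^j+J_0(it)+\rho(t)+\cO\Big(n^{-m}+\frac{\omega_n+\theta_n}n\Big).
$$
In the first term on the right, the homogeneous part of degree $k$ is $n^{1-k/2}$ times a fixed real polynomial in $it$. For $k\le2m$ this polynomial is $\kappa_k(it)$, and $\kappa_2(it)=-|t|^2/2$. The part of degree $2m+1$ is added to $J_0$ to form $J$. The remaining parts are $\cO(n^{-m})$. This proves \eqref{Wexp}.

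Now let $1\le\tau\le2$ and $\ep=(\tau n)^{-1/2}$. The error bounds in this paragraph also hold after one differentiation in $\tau$. By \eqref{rho} and \eqref{Wexp}, $W=\cO(\delta_n)$. By \eqref{Wsmall} and Lemma \ref{L1},
$$
\Big\|e^{\tau W}-\sum_{j=0}^{2m-1}\frac{(\tau W)^j}{j!}\Big\|_{(L)}\le C\,\|W\|_{(L)}^{2m}\,e^{2\|W\|_{(L)}}\le\eta_nL^Ce^{L^2/100}.
$$
In the terms with $j\ge2$ we may replace $W$ by $V$, with error $\cO((\omega_n+\theta_n)\delta_n)=\cO(\eta_n)$. Note that
$$
\tau V(t)=\sum_{k=3}^{2m}\ep^{k-2}\kappa_k(i\sqrt\tau\,t).
$$
Collect the powers of $\ep$ in $\sum_{j<2m}(\tau V)^j/j!$. Up to order $2m-2$ the coefficients are those of \eqref{Pi}. The coefficient of $\ep^{2m-1}$ is an odd polynomial, and the higher powers contribute $\cO(n^{-m})$. Therefore
\begin{equation}\label{expW}
e^{\tau W(t)}=1+\sum_{j=1}^{2m-2}\ep^j\,\Pi_j(i\sqrt\tau\,t)+J_\tau(it)+\tau\rho(t)+E_\tau(t).
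\end{equation}
Here $J_\tau$ is a real odd polynomial of bounded degree, whose coefficients and their $\tau$-derivatives are $O(\omega_n)$, and
$$
\|E_\tau\|_{(L)}+\|\partial_\tau E_\tau\|_{(L)}\le\eta_nL^Ce^{L^2/100},\qquad 1\le L\le L_n .
$$

Define real functions $P_\tau$ and $R_\tau$ by
$$
\hat P_\tau(t)=\chi(t/L_n)\,e^{-\tau|t|^2/2+\tau W(t)},\qquad \hat R_\tau(t)=\tau\rho(t)\,e^{-\tau|t|^2/2}.
$$
By Lemma \ref{L2}, applied to the $\tau$-derivatives of these expressions, both depend smoothly on $\tau$ in the norm $[\,\cdot\,]$. Apply the same lemma to $E_\tau$ and to $\rho$. Use it also to remove the cut-off from the explicit terms of \eqref{expW}, which costs $O(e^{-cn})$. We obtain the following local limit theorem.

\begin{proposition}\label{P1}
For $1\le\tau\le2$ and $\ep=(\tau n)^{-1/2}$,
$$
P_\tau(x)=\tau^{-d/2}G_\tau(x/\sqrt\tau)+R_\tau(x)+U_\tau(x),\qquad
G_\tau=\vp\,\Big(1+\sum_{j=1}^{2m-2}\ep^jQ_j+K_\tau\Big).
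$$
Here $K_\tau$ is an odd polynomial of bounded degree, whose coefficients and their $\tau$-derivatives are $O(\omega_n)$. Moreover, uniformly in $\tau$,
$$
[R_\tau]+[\partial_\tau R_\tau]\le C\theta_n,\qquad [U_\tau]+[\partial_\tau U_\tau]\le\eta_n .
$$
\end{proposition}

For a family $u_\tau$, write $\tilde u_\tau(x)=\tau^{d/2}u_\tau(\sqrt\tau\,x)$. Set
$$
p_\tau=\tilde P_\tau=G_\tau+\tilde R_\tau+\tilde U_\tau,\qquad H(\tau)=-\frac1a\log\|p_\tau\|_r .
$$
The function $p_\tau$ need not be positive. Nevertheless, $H$ interpolates the entropies.

\begin{lemma}\label{L3}
For $k=n$ and $k=n+1$,
$$
h_r(Z_k)=H(k/n)-\log\det A_n+O(e^{-cn}).
$$
\end{lemma}

\begin{proof}
Let $\tau=k/n$, and let $q$ be the density of $\sqrt\tau A_nZ_k-\tau v_n$. Then $\hat P_\tau(t)=\chi(t/L_n)\,\hat q(t)$. By \eqref{smooth}, some power of $f$ is the Fourier transform of a density. So $|f|$ is bounded away from $1$ outside any neighborhood of the origin. Using \eqref{smooth} again,
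$$
\|q-P_\tau\|_\infty\le Cn^{d/2}\int_{|t|\ge c}|f(t)|^k\,dt=O(e^{-cn}).
$$
Since $\|q-P_\tau\|_1\le C$, also $\|q-P_\tau\|_r=O(e^{-cn})$. By Proposition \ref{P1}, $\|P_\tau\|_r\ge c$. It remains to use $h_r(q)=h_r(Z_k)+\log\det A_n+\frac d2\log\tau$.
\end{proof}

\section{{\bf The $L^r$-norm for Finite $r$}}

For a function $y(\tau)$ on $[1,2]$, put $|y|_*=\max|y|+\max|y'|$. This norm is submultiplicative, so the binomial and logarithmic series can be estimated in it as for numbers. We write $y_1\approx y_2$ if $|y_1-y_2|_*$ is negligible. The contribution of the tail term will be
$$
\ell(\tau)=\tau\,\E\,\rho\big(\sqrt{a/\tau}\,Z\big).
$$

Let $1<r<\infty$. The Fourier transform of $\tilde R_\tau$ is $\tau\rho(t/\sqrt\tau)\,e^{-|t|^2/2}$. That of $\vp^{r-1}$ is a multiple of $e^{-|t|^2/(2(r-1))}$. Since $1+\frac1{r-1}=\frac1a$, Parseval's identity gives
\begin{equation}\label{pars}
\int\vp^{r-1}\tilde R_\tau\,dx=\ell(\tau)\int\vp^r\,dx .
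\end{equation}
By Proposition \ref{P1},
\begin{equation}\label{RU}
|\tilde R_\tau(x)|_*\le C\theta_n(1+|x|),\qquad |\tilde U_\tau(x)|_*\le\eta_n(1+|x|).
\end{equation}
In particular, $|\ell|_*=O(\theta_n)$.

Fix $\alpha\in(1/r,1)$ and define $\Lambda>0$ by $e^{-\Lambda^2/2}=\theta_n^\alpha$. Then $\Lambda\to\infty$, and any power of $\Lambda$ times a positive power of $\theta_n$ tends to zero. We split the integral of $|p_\tau|^r$ at $|x|=\Lambda$.

The outer part is
$$
\int_{|x|>\Lambda}|p_\tau|^r\,dx=\tau^{d(r-1)/2}\int_{|x|>\Lambda\sqrt\tau}|P_\tau|^r\,dx .
$$
On the region $|x|\ge\Lambda\sqrt\tau$, the $L^r$- and $L^\infty$-norms of $P_\tau$ and $\partial_\tau P_\tau$ are at most $C\Lambda^C\theta_n^\alpha$, by Proposition \ref{P1}. The $\tau$-derivative of the last integral is bounded in absolute value by
$$
r\int_{|x|>\Lambda\sqrt\tau}|P_\tau|^{r-1}|\partial_\tau P_\tau|\,dx+C\Lambda^d\max_{|x|=\Lambda\sqrt\tau}|P_\tau(x)|^r .
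$$
By H\"older's inequality, and since $\alpha r>1$,
\begin{equation}\label{outer}
\Big|\int_{|x|>\Lambda}|p_\tau|^r\,dx\Big|_*\le C\Lambda^C\theta_n^{\alpha r}=o(\theta_n).
\end{equation}

On the ball $|x|\le\Lambda$, write
$$
p_\tau=\vp\,(1+\xi+K_\tau+\zeta),\qquad \xi=\sum_{j=1}^{2m-2}\ep^jQ_j,\qquad \zeta=\frac{\tilde R_\tau+\tilde U_\tau}\vp .
$$
There we have $|\xi|_*+|K_\tau|_*\le C\delta_n(1+|x|)^C$ and $|\zeta|_*\le C\Lambda\theta_n^{1-\alpha}$. By Lemma \ref{L1}, both bounds tend to zero uniformly on the ball. So $p_\tau$ is positive there, and
$$
\big|(1+\xi+K_\tau+\zeta)^r-(1+\xi)^r-rK_\tau-r\zeta\big|_*\le C\omega_n\delta_n(1+|x|)^C+o(1)\,|\zeta|_*
$$
uniformly in $x$. Multiply by $\vp^r$ and integrate over the ball. The right side gives a negligible quantity, because $\int\vp^r|\zeta|_*\,dx=O(\theta_n)$ by \eqref{RU}. The term $K_\tau$ is odd and drops out. By \eqref{pars} and \eqref{RU},
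$$
\int_{|x|\le\Lambda}\vp^r\zeta\,dx\approx\ell(\tau)\int\vp^r\,dx .
$$

It remains to treat $(1+\xi)^r$. Define polynomials $S_j$ and numbers $a_j$, $b_j$ by the formal identities
\begin{equation}\label{coef}
\begin{gathered}
\Big(1+\sum_{j\ge1}\ep^jQ_j\Big)^r=1+\sum_{j\ge1}\ep^jS_j,\qquad a_j=\E\,S_{2j}(Z/\sqrt r),\\
\sum_{j\ge1}b_jy^j=-\frac1{r-1}\log\Big(1+\sum_{j\ge1}a_jy^j\Big).
\end{gathered}
\end{equation}
Each $S_j$ has the parity of $j$. On the ball, $(1+\xi)^r$ equals $1+\sum_{j=1}^{2m-2}\ep^jS_j$, plus $\ep^{2m-1}$ times an odd polynomial, plus an error of norm at most $Cn^{-m}(1+|x|)^C$. The odd terms integrate to zero. For the even terms, extending the integral to $\R^d$ costs $O(\Lambda^C\theta_n^{\alpha r})$. Together with \eqref{outer}, this gives
$$
\frac{\int|p_\tau|^r\,dx}{\int\vp^r\,dx}\approx1+\sum_{j=1}^{m-1}\frac{a_j}{(\tau n)^j}+r\,\ell(\tau).
$$
Taking logarithms adds an error of norm $O(n^{-m}+\theta_n/n+\theta_n^2)$. We have proved:

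\begin{proposition}\label{P2}
For $1<r<\infty$,
\begin{equation}\label{H}
H(\tau)\approx h_r(Z)+\sum_{j=1}^{m-1}\frac{b_j}{(\tau n)^j}-\frac{\ell(\tau)}a .
\end{equation}
\end{proposition}

\section{{\bf The Maximum of the Density}}

Now let $r=\infty$, so that $a=1$. Fourier inversion replaces \eqref{pars} by
$$
\tilde R_\tau(0)=\vp(0)\,\ell(\tau),
$$
and again $|\ell|_*=O(\theta_n)$.

Suppose that a real function is sufficiently close to $\vp$, uniformly and with two derivatives. Then its Hessian is at most $-cI$ on the ball $|x|\le\frac12$. Its modulus has a unique point of maximum, which is its only critical point in that ball. This applies to
$$
\psi_\ep=\vp\,\Big(1+\sum_{j=1}^{2m-2}\ep^jQ_j\Big)
$$
for small $|\ep|$. By the implicit function theorem, the point of maximum $x(\ep)$ and the maximum $M(\ep)$ are smooth in $\ep$, with $x(0)=0$. Since $\psi_{-\ep}(-x)=\psi_\ep(x)$, the function $M$ is even. We define $b_j$ for $r=\infty$ by the Taylor expansion
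\begin{equation}\label{coefinf}
-\log\frac{M(\ep)}{\vp(0)}=\sum_{j=1}^{m-1}b_j\,\ep^{2j}+O(\ep^{2m}).
\end{equation}
The remainder has derivative $O(|\ep|^{2m-1})$. The terms of $\psi_\ep$ beyond $Q_{2j}$ change $M$ by $O(|\ep|^{2j+1})$, so $b_j$ depends only on $Q_1,\dots,Q_{2j}$.

Return to $\ep=(\tau n)^{-1/2}$. In the same way, $|p_\tau|$ has a unique point of maximum $x_\tau$, which is smooth in $\tau$. Write
$$
p_\tau=\psi_\ep+B_\tau,\qquad B_\tau=\vp K_\tau+\tilde R_\tau+\tilde U_\tau .
$$
On the ball $|x|\le\frac12$, both $\nabla B_\tau$ and $\nabla\partial_\tau B_\tau$ are $O(\omega_n+\theta_n)$, while $\nabla\partial_\tau\psi_\ep=O(n^{-1/2})$. The bound on the Hessian gives
$$
|x_\tau-x(\ep)|\le C(\omega_n+\theta_n),\qquad |x_\tau|\le C\delta_n .
$$
Since $x_\tau$ and $x(\ep)$ are critical points of $p_\tau$ and $\psi_\ep$, it follows that
\begin{align*}
p_\tau(x_\tau)&=M(\ep)+B_\tau(0)+O\big((\omega_n+\theta_n)\delta_n\big),\\
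\frac d{d\tau}\,p_\tau(x_\tau)=(\partial_\tau p_\tau)(x_\tau)&=\frac d{d\tau}M(\ep)+\partial_\tau B_\tau(0)+O\big((\omega_n+\theta_n)\delta_n\big).
\end{align*}
As $K_\tau(0)=0$, Lemma \ref{L1} shows that $\|p_\tau\|_\infty\approx M(\ep)+\vp(0)\,\ell(\tau)$. Taking logarithms and using \eqref{coefinf}, we obtain:

\begin{proposition}\label{P3}
The relation \eqref{H} also holds for $r=\infty$.
\end{proposition}

\section{{\bf Increments of Entropy. Proof of Theorems \ref{T1} and \ref{T2}}}

We first record some properties of $g_m$ and $w_m$. Put $g_{-1}(u)=e^{-u}$ and $g_0(u)=1-e^{-u}$. Then
$$
g_k(u)=\int_0^ug_{k-1}(y)\,dy\quad(k\ge0),\qquad w_m(u)=\int_0^uy\,g_{m-2}(y)\,dy\quad(m\ge1).
$$
So these functions are positive and increasing on $(0,\infty)$. By induction, $g_k(\lambda u)\le\lambda^{k+1}g_k(u)$ for $\lambda\ge1$ and $k\ge-1$. Hence
\begin{equation}\label{scale}
w_m(u)\le w_m(\lambda u)\le\lambda^{m+1}w_m(u),\qquad\lambda\ge1 .
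\end{equation}

Up to constant factors, $g_m(u)$ is comparable to $\min\{u^{m+1},u^m\}$. The same is true of $w_m(u)$ for $m\ge2$, while $w_1(u)$ is comparable to $\min\{u^2,1\}$. Thus
\begin{equation}\label{Dtheta}
c\,\theta_n\le nD_m(n)\le C\theta_n .
\end{equation}
Dominated convergence gives $T_m(n)=o(n^{-m+1})$ and $D_m(n)=o(n^{-m})$. If $\beta_{2m+2}=\infty$, Fatou's lemma gives $n^mT_m(n)\to\infty$ and $n^{m+1}D_m(n)\to\infty$. In that case the $O$-terms in \eqref{main1} and \eqref{main2} are absorbed by the tail terms.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u=a|Y|^2/(2\tau)$. Conditionally on $Y$, the variable $\sqrt{a/\tau}\,\ip ZY$ is centered normal with variance $2u$. Averaging the definition of $\rho$ over $Z$, we find
$$
\ell(\tau)=(-1)^{m+1}\,\tau n\,\E\,g_m(u)\qquad(m\ge2),
$$
and
$$
\ell(\tau)=\tau n\,\E\,g_1(u)-\frac{an}2\,\E\,|Y|^2(1-\one_n)\qquad(m=1).
$$
The last term does not depend on $\tau$. So in both cases
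$$
\ell'(\tau)=(-1)^m\,n\,\E\,w_m(u).
$$
For $1\le\tau\le1+\frac1n$ we have $u=(1+o(1))\,u_n$, uniformly in $\tau$ and $X$. By \eqref{scale},
$$
-\frac1a\Big(\ell\big(1+\tfrac1n\big)-\ell(1)\Big)=(-1)^{m+1}(1+o(1))\,D_m(n).
$$

By Lemma \ref{L3},
$$
h_r(Z_{n+1})-h_r(Z_n)=H\big(1+\tfrac1n\big)-H(1)+O(e^{-cn}).
$$
The error in \eqref{H} has a negligible derivative, so it contributes at most $\eta_n/n$ to this difference. By \eqref{Dtheta}, $\eta_n/n=o(D_m(n))+O(n^{-m-1})$. This proves \eqref{main2}.

Lemma \ref{L3} and \eqref{H} also show that $h_r(Z_n)\to h_r(Z)$. As functions of a real variable, $T_m'=-D_m$ and $T_m(\infty)=0$. Hence $\sum_{k\ge n}D_m(k)\sim T_m(n)$, by \eqref{scale}. Summing \eqref{main2} from $n$ to infinity gives \eqref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $m=1$ in Theorem \ref{T2}. Then $g_1(u)=e^{-u}-1+u$ and $w_1(u)=1-(1+u)e^{-u}$, and $D_1(n)>0$.
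\end{proof}

\section{{\bf The First Non-vanishing Coefficient. Monotonicity}}

Let $k\ge3$. Suppose that $\beta_{2k-2}<\infty$ and that $\kappa_j=0$ for $3\le j<k$. Then \eqref{Pi} gives
\begin{equation}\label{first}
\Pi_j=\kappa_{j+2}\quad(1\le j<2k-4),\qquad \Pi_{2k-4}=\kappa_{2k-2}+\tfrac12\kappa_k^2 .
\end{equation}
Put $\lambda_j=\E\,\kappa_{2j+2}(Z)$ and $v=\frac1{r-1}\in[0,\infty)$, so that $a=\frac1{1+v}$.

Let $\mu_l\ge0$ be the squared norm in $L^2(\vp\,dx)$ of the component of degree $l$ in the Hermite expansion of $\kappa_k$. Then $\mu_l=0$ unless $l\le k$ and $l\equiv k\pmod 2$, and $\mu_k>0$ if $\kappa_k\ne0$. If $Z',Z''$ are jointly Gaussian standard vectors with cross-covariance $yI$, Mehler's formula gives
$$
\E\,\kappa_k(Z')\,\kappa_k(Z'')=\Phi(y),\qquad\text{where }\ \Phi(y)=\sum_{l=0}^k\mu_l\,y^l .
$$

\begin{lemma}\label{L4}
Let $1<r\le\infty$. If $\lambda_j\ne0$ for some $1\le j<k-2$, then $b_j=(-a)^j\lambda_j$ for the first such $j$. Otherwise,
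\begin{equation}\label{bk}
b_{k-2}=(-a)^{k-2}\Big[\lambda_{k-2}-\frac12\sum_{l=2}^k\mu_l\,\frac{1-(-v)^{l-1}}{1+v}\Big].
\end{equation}
\end{lemma}

\begin{proof}
In the second case $\mu_0=0$. This is clear for odd $k$, and for even $k$ we have $\mu_0=\lambda_{k/2-1}^2$ with $k/2-1<k-2$.

Let $r<\infty$. By \eqref{coef} and \eqref{first}, $S_j=rQ_j$ for $j<2k-4$, and
$$
S_{2k-4}=r\,Q_{2k-4}+\tfrac12\,r(r-1)\,Q_{k-2}^2 .
$$
Take independent standard normal vectors $Z,Z',Z''$. Each of the complex Gaussian vectors $Z/\sqrt r+iZ'$ and $Z/\sqrt r+iZ''$ has bilinear covariance $-aI$. Their cross-covariance is $I/r=(-a)(-v)I$. By Wick's formula,
$$
\E\,Q_j(Z/\sqrt r)=\E\,\Pi_j(i\sqrt a\,Z),\qquad \E\,Q_{k-2}(Z/\sqrt r)^2=(-a)^k\,\Phi(-v).
$$
Hence $a_j=r(-a)^{j+1}\lambda_j$ for $j<k-2$, and
$$
a_{k-2}=r(-a)^{k-1}\lambda_{k-2}+\frac r2\,(-a)^k\Big(\Phi(1)+\frac{\Phi(-v)}v\Big).
$$
If $a_1=\dots=a_{j-1}=0$, then $b_j=-a_j/(r-1)$. Both claims follow.

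Let $r=\infty$. In the notation of Section 5, with $m=k-1$, we have $x(\ep)=\ep^{k-2}\nabla Q_{k-2}(0)+O(|\ep|^{k-1})$. Therefore
$$
\frac{M(\ep)}{\vp(0)}=1+\sum_{j=1}^{k-2}\ep^{2j}Q_{2j}(0)+\frac12\,\ep^{2k-4}|\nabla Q_{k-2}(0)|^2+O(|\ep|^{2k-3}).
$$
Here $Q_{2j}(0)=(-1)^{j+1}\lambda_j$ for $j<k-2$, and $Q_{2k-4}(0)=(-1)^{k-1}(\lambda_{k-2}-\frac12\Phi(1))$. Also $|\nabla Q_{k-2}(0)|^2=|\E\,\nabla\kappa_k(Z)|^2=\mu_1$, which vanishes for even $k$. Substituting in \eqref{coefinf} gives both claims with $a=1$ and $v=0$.
\end{proof}

For $k=3$ there is no assumption on the cumulants, and
$$
\lambda_1=\tfrac18\big(\beta_4-d(d+2)\big),\qquad \mu_3=\tfrac16\,\E\,\ip{X_1}{X_2}^3 .
$$
Since $a(1-v)=2a-1$, the formula \eqref{bk} turns into \eqref{b1}.

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $\beta_{2j+2}<\infty$ and that $b_j$ is the first non-zero coefficient. Then \eqref{main2} with $m=j+1$ gives
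\begin{equation}\label{incr}
h_r(Z_{n+1})-h_r(Z_n)\sim-j\,b_j\,n^{-j-1}.
\end{equation}
The case $j=1$ is (a).

Next, suppose that some moment is infinite. Choose $m$ with $\beta_{2m}<\infty=\beta_{2m+2}$. If one of $b_1,\dots,b_{m-1}$ is non-zero, \eqref{incr} applies. Otherwise, by \eqref{main2}, the increments are equivalent to $(-1)^{m+1}D_m(n)$. Either way they are eventually non-zero and of constant sign. This proves the first part of (b).

Finally, suppose that all moments are finite. The normal law is determined by its moments, so there is a least $k\ge3$ with $\kappa_k\ne0$. By \eqref{incr}, it suffices to find one non-zero $b_j$. In the first case of Lemma \ref{L4} there is one for every $r$. This case occurs when $d=1$ and $k$ is even, since then $\lambda_{k/2-1}=\kappa_k(1)\,\E Z^k\ne0$. In particular it occurs for symmetric laws on the line, which completes (b).

In the second case, we count the zeros $v\ge0$ of the bracket in \eqref{bk}. If $k$ is odd, only odd $l\ge3$ appear. Each function $(1-v^{l-1})/(1+v)$ is strictly decreasing, and $\mu_k>0$. So there is at most one zero. If $k$ is even, then $d\ge2$, and the bracket multiplied by $1+v$ equals
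$$
(1+v)\,\lambda_{k-2}-\frac12\sum_{l=2}^k\mu_l\,(1+v^{l-1}).
$$
Since $k\ge4$ and $\mu_k>0$, this function is strictly concave. So it has at most two zeros. This proves (c).
\end{proof}

\section{{\bf Conditions for a Given Rate}}

\begin{proof}[Proof of Corollary \ref{C4}]
If $\beta_4<\infty$, then $\Delta_n=O(1/n)$ by Theorem \ref{T2}, and both sides of (a), (b) and (c) hold. So let $\beta_4=\infty$. By Theorem \ref{T1}, for large $n$ the quantity $\Delta_n$ lies between two positive multiples of
\begin{align*}
t_n&=\E\min\{|X|^4/n,\ |X|^2\}\\
&=\frac4n\int_0^{\sqrt n}x^3\,\P\{|X|>x\}\,dx+2\int_{\sqrt n}^\infty x\,\P\{|X|>x\}\,dx .
\end{align*}
Since $nt_n\to\infty$, we get (a). The integral formula and the bound $t_n\ge n\,\P\{|X|>\sqrt n\}$ give the two directions of (b). For (c), the sum $\sum_nn^{s/2-2}\min\{y^4/n,y^2\}$ is comparable to $y^s$ for $y\ge1$, and is bounded for $0\le y\le1$. Put $y=|X|$ and take expectations.

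For (d), let $2\le s<4$. Choose integers $n_1<n_2<\dots$ with $\ep_{n_k}\le4^{-k}$ and $n_k^{2-s/2}\ge2^k$. Let $V$ be a symmetric random variable with
$$
\P\{|V|=2\sqrt{n_k}\}=2^{-k-3}\,n_k^{-s/2},\qquad k\ge1,
$$
and with the remaining mass at zero. Then $\E V^2\le\frac12$, $\E\,|V|^s<\infty$ and $\E V^4=\infty$. Let $X=V+\sigma Z$, where $Z$ is independent of $V$ and $\sigma^2=1-\E V^2$. For large $k$,
$$
\Delta_{n_k}\ge c\,n_k\,\P\{|X|>\sqrt{n_k}\}\ge c\,2^{-k-4}\,n_k^{-(s-2)/2}\ge\ep_{n_k}\,n_k^{-(s-2)/2},
$$
as required.
\end{proof}

\section{{\bf Failure of Monotonicity for $r<1$}}

By Theorem \ref{T1} and \cite{ABBN}, an infinite fourth moment forces eventual monotonicity for every $r\ge1$. We show that this range cannot be enlarged. For $0<r<1$ the entropy is $h_r(X)=\frac1{1-r}\log\int p^r\,dx$.

\begin{proposition}\label{P4}
For each $0<r<1$ there is a symmetric random variable $X$ with bounded density, variance one and $\beta_4=\infty$, such that $h_r(Z_n)$ is finite for all $n$ and its increments take both signs infinitely often.
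\end{proposition}

\begin{proof}
Rescaling $X$ adds a constant to all entropies, so any finite variance will do. We take $X=Z+V$, where $V$ is independent of $Z$ and has a symmetric law $\mu$. Denote the density and the entropy of $Z_n$ by $p_{n,\mu}$ and $h(n,\mu)$. Put $e(\sigma^2)=h_r(\sigma Z)$.

Suppose that $\mu$ has finite support and that $X$ has variance $\sigma^2$. Then
\begin{equation}\label{conv}
h(n,\mu)\to e(\sigma^2).
\end{equation}
Indeed, the characteristic functions of $Z_n$ are dominated by $e^{-t^2/2}$, so the densities converge uniformly. Each moment of $Z_n$ is bounded in $n$. By H\"older's inequality, $\int_{|x|>T}p_{n,\mu}^r\,dx\to0$ as $T\to\infty$, uniformly in $n$.

We now modify such a law $\mu$. Fix $0<\alpha<\frac{1-r}2$. For small $\delta>0$, let $\lambda=\delta^{-\alpha}$ and
$$
Y_\delta=\sigma Z+\lambda(\pi_1-\pi_2),
$$
where $\pi_1,\pi_2$ are Poisson with mean $\delta/2$ and the three variables are independent. Let $\vp_\sigma$ be the density of $\sigma Z$. The density of $Y_\delta$ is at least $e^{-\delta}\vp_\sigma(x)$ for $|x|\le\lambda/2$, and at least $c\delta$ for $|x-\lambda|\le1$. Hence $h_r(Y_\delta)\ge e(\sigma^2)+c\,\delta^r$ for small $\delta$. Since $\delta\lambda^2=o(\delta^r)$, for every small $\delta$ there is a number $y$ with
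$$
e(\sigma^2+\delta\lambda^2)<y<h_r(Y_\delta).
$$
By \eqref{conv}, there are arbitrarily large $n'$ with $h(n',\mu)<y$. Fix one.

Let $\mu_N=(1-\frac\delta N)\mu+\frac\delta N\nu_N$, where $\nu_N$ is uniform on the two points $\pm\lambda\sqrt N$. As $N\to\infty$, the variance of $X$ tends to $\sigma^2+\delta\lambda^2$. For fixed $j$, the difference $p_{j,\mu_N}-p_{j,\mu}$ is a combination of a bounded number of translates of $\vp$, with coefficients $O(1/N)$. So
\begin{equation}\label{close}
\int|p_{j,\mu_N}-p_{j,\mu}|^r\,dx\to0 .
\end{equation}
On the other hand, $p_{N,\mu_N}$ converges pointwise to the density of $Y_\delta$, by Fourier inversion and dominated convergence. Fatou's lemma gives $\liminf h(N,\mu_N)\ge h_r(Y_\delta)$. Choosing $N>n'$ large, and then $n''>N$ by \eqref{conv}, we get
\begin{equation}\label{bump}
\max\{h(n',\mu_N),\,h(n'',\mu_N)\}<y<h(N,\mu_N).
\end{equation}

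Repeat this step, starting from the point mass at zero. At step $k$, take $\delta\le\delta\lambda^2\le2^{-k}$, and take $n'$ larger than all indices used before. Then take $N$ so large that the new atoms lie outside the old support and $\delta\lambda^4N\ge1$. We also require the integrals \eqref{close} with $j\le n'$ to be at most $2^{-k}$, and so small that each earlier gap in \eqref{bump} loses at most the fraction $2^{-k-1}$ of its initial size.

The laws converge in total variation. Each atom keeps at most its initial mass, and at least the fraction $\prod_k(1-2^{-k})>0$ of it. So the limit law has finite variance and infinite fourth moment. For each $j$, the densities of $Z_j$ converge uniformly and in the metric $\int|p-q|^r\,dx$. Hence all entropies of the limit law are finite, and all the inequalities \eqref{bump} hold for it.
\end{proof}

\end{document}
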